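\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\def\Ad{\operatorname{Ad}}
\def\Reg{\operatorname{Reg}}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\def\clsp{\overline{\operatorname{span}}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\BB{\mathbb{B}}
\def\KK{\mathbb{K}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\EE{\mathcal{E}}
\def\be{\mathbf{e}}
\def\gxp{G\rtimes_\theta P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

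\begin{document}

\title[Isomorphisms of right LCM semigroup $C^*$-algebras]{An isomorphism theorem for non-nuclear $C^*$-algebras of right LCM semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a large class of right LCM monoids $S$, the isomorphism classes of $C^*(S)$ and $C^*_r(S)$ depend only on the group of units $G$. For amenable $G$, statements of this kind come from the Kirchberg--Phillips theorem. We allow any $K$-amenable group, so the algebras need not be nuclear, exact or simple. As an application we classify the full and reduced $C^*$-algebras of the semidirect products $\F_n\rtimes_\theta\N^k$ in which no non-abelian subgroup is conjugate into infinitely many of the images $\theta_p(\F_n)$. The rank $n$ is a complete invariant.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Li \cite{Li1} attached a full $C^*$-algebra $C^*(S)$ and a reduced $C^*$-algebra $C_r^*(S)$ to every left cancellative monoid $S$. For right LCM monoids, Brownlowe, Larsen and Stammeier \cite{BLS} proposed to read off the structure of these algebras from the group of units $G=S^*$ and its action on the principal right ideals. They obtained uniqueness theorems and criteria for $C^*(S)$ to be purely infinite and simple. Their main examples were semidirect products $\gxp$ by injective endomorphisms. The uniqueness theorems have since been extended considerably, see \cite{KL, LS, Sta}. The $K$-theory of $C^*_r(S)$ has been found in many cases to be that of $C^*_r(G)$, see \cite{BLS2, Li2}.

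For Kirchberg algebras satisfying the UCT, the Kirchberg--Phillips theorem \cite{Phi} turns this $K$-theory formula into a much stronger statement: the algebra itself depends only on $G$. This route is closed as soon as $G$ is non-amenable. Neither algebra is then nuclear, and $C^*(S)$ is not simple. A test case is the monoid $\F_2\rtimes\N^2$ of \cite[Example 8.15]{BLS}, in which each generator of $\N^2$ squares one generator of $\F_2$ and fixes the other. Its full $C^*$-algebra contains $C^*(\F_2)$, and so is not even exact.

We show here that the conclusion nevertheless survives. We consider cancellative right LCM monoids with a grading by a free abelian monoid, and impose two conditions on the units. Condition (U1) follows from the hypotheses used in \cite{BLS} to obtain pure infiniteness. Condition (U2) is a form of amenability at infinity. It is automatic when $G$ is amenable, and it holds in many cases where $G$ is not. Our main result, Theorem~\ref{thm:main}, says that if $G$ is $K$-amenable, then these conditions imply
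\[
C^*(S)\cong C^*(G*\F_\infty^+)\quad\text{and}\quad C^*_r(S)\cong C^*_r(G*\F_\infty^+).
\]
For infinite $G$ the free monoid $\F_\infty^+$ can be replaced by $\N$. In particular,
\[
C^*(\F_2\rtimes\N^2)\cong C^*(\F_2*\N)\quad\text{and}\quad C^*_r(\F_2\rtimes\N^2)\cong C^*_r(\F_2*\N).
\]
Thus the algebras forget the endomorphisms, and even the rank of the acting monoid. Every group with the Haagerup property is $K$-amenable \cite{Tu}, so the theorem also applies to some monoids whose reduced algebra is not exact. We do not treat right LCM monoids without a grading, and we do not claim that our conditions are necessary.

The closest earlier work that we know is due to Kumjian \cite{Kum}. He studied Pimsner algebras which include $C^*_r(G*\N)$ for infinite $G$, and showed that they are purely infinite and simple. For nuclear coefficient algebras in the bootstrap class he deduced that they do not depend on the representation used to build them. Isomorphism theorems for reduced free products have recently been obtained by Hirshberg and Phillips \cite{HP} and by Elliott, Li and Niu \cite{ELN}. We are not aware of an earlier theorem of this kind for full semigroup $C^*$-algebras with non-amenable units.

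The outline of our proof is borrowed from Schafhauser \cite{Sch}, who constructs and compares homomorphisms by lifting them through an ideal of an ultrapower. His ideal comes from a trace. Ours comes from the Fock module of $S$, a Hilbert $C^*(G)$-module with one basis vector for each principal right ideal. Condition (U2) confines the non-amenability of $G$ to finitely many of these vectors, up to a small error. Condition (U1) provides room near the identity of $S$ to absorb everything else. We use $K$-amenability to classify lifts on $C^*(G)$, and an explicit formula to extend them to $C^*(S)$. Nuclear maps into sequence algebras behave badly without exactness, so we work throughout with weak containment in the regular representation.

Section~\ref{sec:semigroups} introduces graded monoids and the two conditions, and Section~\ref{sec:fock} describes the Fock module. Section~\ref{sec:regular} deals with weak containment and $K$-amenability. In Section~\ref{sec:lifts} we set up the lifting problem, and in Section~\ref{sec:exun} we prove existence and uniqueness of lifts. The isomorphism theorem follows in Section~\ref{sec:iso}. Applications, including the classification for endomorphisms of free groups in Theorem~\ref{thm:free}, are given in Section~\ref{sec:applications}.

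\section{Graded right LCM semigroups}\label{sec:semigroups}
\noindent All groups and monoids are countable. A left cancellative monoid is \emph{right LCM} if the intersection of two principal right ideals is empty or principal. We let $P$ be $\N^k$ with $1\le k<\infty$, or $\bigoplus_\N\N$, in which case we put $k=\infty$. Its generators are $\be_1,\be_2,\dots$.

\begin{definition}
Let $S$ be a cancellative right LCM monoid with group of units $G\neq S$. We call $S$ \emph{graded} if it is equipped with a homomorphism $d:S\to P$ such that $d^{-1}(0)=G$ and the following holds. Whenever $p\le d(s)$, there is $t\in S$ with $d(t)=p$ and $s\in tS$, and the coset $tG$ is determined by $s$ and $p$.
\end{definition}

\noindent We write $|s|$ for the sum of the coordinates of $d(s)$. The set $S/G$ of cosets $sG$ is infinite, and it parametrises the principal right ideals. If $d(s)=d(t)$, then $sS\cap tS=\emptyset$ unless $sG=tG$. If $sS\cap tS=rS$, then $d(r)=d(s)\vee d(t)$, because the left divisor of $r$ of that degree is already a common multiple of $s$ and $t$.

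\begin{definition}
For a graded right LCM monoid $S$, consider the following conditions.
\begin{enumerate}
\item[(U1)] For all finite sets $K\subset G\setminus\{1\}$ and $R\subset S\setminus G$ there is $w\in S$ such that $wS$ is disjoint from $gwS$ for $g\in K$ and from $rS$ for $r\in R$.
\item[(U2)] For every finite $K\subset G$ and $\varepsilon>0$ one can choose a probability measure $m_x$ on each coset $x\in S/G$ so that $\|gm_x-m_{gx}\|_1<\varepsilon$ for all $g\in K$ and all but finitely many $x$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (U1) follows from (D1), (D3) and strong effectiveness, which are the combinatorial hypotheses of \cite[Theorem 5.3(3)]{BLS}. Condition (U2) is modelled on Ozawa's bi-exactness \cite[Chapter 15]{BO}. It suffices to check it for finite subsets $K$ of a generating set. It holds when $G$ is amenable: start with arbitrary measures $m_x$, and average $gm_{g^{-1}x}$ over $g$ in a F{\o}lner set.
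\end{remark}

\begin{example}\label{ex:freeproduct}
The free product $S=G*\F_n^+$, $1\le n\le\infty$, is graded by the number of letters from $\F_n^+$. The group $G$ acts freely on $(S\setminus G)/G$, so (U2) holds with point masses. If $n=\infty$, then (U1) holds with $w$ a letter not occurring in $R$. If $G$ is infinite, it holds for every $n$ with $w=ga$, where $a$ is a letter and no element of $R$ lies in $gaS$.
\end{example}

\noindent Let $\theta$ be an action of $P$ on a group $G$ by injective endomorphisms. We always assume that $\theta$ \emph{respects the order}, meaning that $\theta_p(G)\cap\theta_q(G)=\theta_{p\vee q}(G)$. Then $S=\gxp$ is a cancellative right LCM monoid \cite[Proposition 8.2]{BLS}. It is graded by $d(g,p)=p$, and $S/G=\bigsqcup_p G/\theta_p(G)$.

\begin{lemma}\label{lem:U1}
If each $\theta_{\be_j}(G)$ has infinite index and $G$ acts faithfully on $S/G$, then $S=\gxp$ satisfies \textup{(U1)}.
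\end{lemma}
\begin{proof}
Each $r\in R$ lies in an ideal $(h_r,\be_{j(r)})S$. By B.~H.~Neumann's lemma there is $h\in G$ outside the finitely many cosets $h_r\theta_{\be_{j(r)}}(G)$. Put $w=(h,p)$, where $p\ge\be_{j(r)}$ for all $r$. Then $wS\cap rS=\emptyset$ for $r\in R$.

Let $g\in K$. If $gwS$ meets $wS$, then $gw=wg'$ for some $g'\in G\setminus\{1\}$. Choose $t$ with $g'tG\ne tG$. Then $gwtS\cap wtS=\emptyset$. Replacing $w$ by $wt$ preserves the disjointness relations already obtained, so we can treat the elements of $K$ one at a time.
\end{proof}

\section{The Fock module}\label{sec:fock}
\noindent Let $S$ be a graded right LCM monoid. Put $A=C^*(S)$ and $B=C^*(G)$, with canonical unitaries $u_g\in B$ and canonical trace $\tau$. Recall that $A$ is the universal $C^*$-algebra for isometries $v_s$ such that $v_sv_t=v_{st}$ and
\[
v_s^*v_t=\begin{cases}v_{s'}v_{t'}^*&\text{if }sS\cap tS=rS\text{ and }r=ss'=tt',\\ 0&\text{if }sS\cap tS=\emptyset.\end{cases}
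\]
It is the closed span of the elements $v_sv_t^*$, see \cite[Section 3]{BLS}. Its image under the left regular representation $\lambda_S$ on $\ell^2(S)$ is $C_r^*(S)$.

The \emph{Fock module} $\FF_S$ is the Hilbert $B$-module generated by vectors $\delta_s$, $s\in S$, where $\delta_su_g=\delta_{sg}$ and representatives of $S/G$ give an orthonormal basis. The formula $\pi_S(v_s)\delta_t=\delta_{st}$ defines a representation $\pi_S:A\to\BB(\FF_S)$. Here $\BB$ and $\KK$ denote adjointable and compact operators. We have $\FF_S\otimes_B\ell^2(G)=\ell^2(S)$ and $\pi_S\otimes1=\lambda_S$. By right cancellation, $\lambda_S$ restricts to a multiple of the regular representation $\lambda$ of $G$.

Put $\Omega=\delta_1$ and $E(a)=\langle\Omega,\pi_S(a)\Omega\rangle$. Then $E(v_sv_t^*)$ equals $u_{st^{-1}}$ if $s,t\in G$, and is $0$ otherwise. Hence $u_g\mapsto v_g$ embeds $B$ in $A$, and $E$ is a conditional expectation onto $B$.

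For finite $i$ with $0\le i\le k$ let
\[
S_i=d^{-1}(\N^i),\quad A_i=\clsp\{v_sv_t^*\mid s,t\in S_i\},\quad \FF_i=\overline{\pi_S(A_i)\Omega}.
\]
Then $A_0=B$, and the subalgebras $A_i$ have dense union in $A$. The next lemma is a version of Popescu's Poisson kernel \cite{Pop}. Sums over $s$ run through representatives of $S_i/G$.

\begin{lemma}\label{lem:poisson}
Let $A_i$ act unitally on a Hilbert space $H$, and let $0<r<1$. There is an isometry $\Pi:H\to\FF_i\otimes_BH$ of the form $\Pi h=\sum_s\delta_s\otimes k_sh$, with $k_s\in A_i''$, such that
\begin{enumerate}[\upshape(i)]
\item $\Pi^*(\pi_S(v_sv_t^*)\otimes1)\Pi=r^{|s|+|t|}v_sv_t^*$ for $s,t\in S_i$;
\item $\|k_sa\|\le\|\pi_S(a^*)\delta_s\|+(1-r^2)^{1/2}\|a\|$ for $a\in A_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p\in\N^i$ let $Q_p=\sum_{d(s)=p}v_sv_s^*$, a strongly convergent sum of orthogonal projections. The $Q_p$ commute with $B$. Unique factorisation gives $Q_pQ_q=Q_{p\vee q}$ and $\sum_{d(s)=p}v_sQ_qv_s^*=Q_{p+q}$. Put
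\[
\Delta_r=\prod_{j\le i}(1-r^2Q_{\be_j})^{1/2},\qquad k_s=r^{|s|}\Delta_rv_s^*.
\]
The vector $\delta_s\otimes k_sh$ depends only on $sG$. With $\be_I=\sum_{j\in I}\be_j$, the series
\[
\sum_sk_s^*k_s=\sum_{p\in\N^i}\ \sum_{I\subset\{1,\dots,i\}}(-1)^{|I|}r^{2|p+\be_I|}Q_{p+\be_I}
\]
telescopes to $Q_0=1$. So $\Pi$ is an isometry. Moreover $(\pi_S(v_t)^*\otimes1)\Pi=r^{|t|}\Pi v_t^*$, which gives (i).

The projection $\Delta_1$ annihilates $v_s$ for $s\in S_i\setminus G$. Hence $\Delta_1yy^*\Delta_1=E(yy^*)\Delta_1$, and $\|\Delta_1y\|\le\|\pi_S(y^*)\Omega\|$, for $y\in A_i$. Take $y=v_s^*a$ and use $\|\Delta_r-\Delta_1\|\le(1-r^2)^{1/2}$ to get (ii).
\end{proof}

\begin{cor}\label{cor:relnuc}
The identity map of $A_i$ is a point-norm limit of finite sums of maps
\[
a\mapsto\sum_{j,l=1}^mc_j^*\langle\xi_j,\pi_S(a)\xi_l\rangle c_l\qquad(\xi_j\in\FF_i,\ c_j\in A_i).
\]
In particular, $A_i$ acts faithfully on $\FF_i$.
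\end{cor}
\begin{proof}
Use the universal representation of $A_i$. The maps $a\mapsto\Pi^*(\pi_S(a)\otimes1)\Pi$ converge to the identity as $r\to1$. Truncate the sum defining $\Pi$ and apply Kaplansky's density theorem to the remaining $k_s$. This shows that the identity lies in the point-weak closure of the given convex set of maps, which equals its point-norm closure.
\end{proof}

\begin{prop}\label{prop:tower}
For $i<k$, the space $\EE_i=\clsp\{v_sa\mid d(s)=\be_{i+1},\ a\in A_i\}$ is a correspondence over $A_i$ with $\langle\xi,\eta\rangle=\xi^*\eta$. We have $\pi_S(\EE_i)^*\FF_i=0$, and $A_{i+1}$ is the Toeplitz algebra of $\EE_i$.
\end{prop}
\begin{proof}
Let $d(s)=\be_{i+1}$ and $t\in S_i$. Then $v_tv_s$ has the form $v_{s'}v_{t'}$, and $v_t^*v_s$ is $0$ or has the form $v_{s'}v_{t'}^*$, with $d(s')=\be_{i+1}$ and $t'\in S_i$. Also $v_s^*v_{s'}\in B$ when $d(s')=d(s)$. So $\EE_i$ is a correspondence, and together with $A_i$ it generates $A_{i+1}$.

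Clearly $\pi_S(v_s)^*\FF_i=0$. Since $A_i$ acts faithfully on $\FF_i$, it follows that $A_i\cap\clsp\,\EE_i\EE_i^*=0$. The coordinate $i+1$ of $d$ defines a gauge action on $A_{i+1}$. These two properties characterise the Toeplitz algebra \cite[Theorem 6.2]{Kat}.
\end{proof}

\begin{lemma}\label{lem:V}
Suppose that $S$ satisfies \textup{(U2)}. For finite $K\subset G$ and $\varepsilon>0$ there are an adjointable isometry $V:\FF_S\to\ell^2(S)\otimes B$ and a projection $P_0$ onto the span of finitely many basis vectors such that
\[
\big\|\big((\lambda_S(u_g)\otimes1)V-V\pi_S(u_g)\big)(1-P_0)\big\|\le\varepsilon\quad\text{for }g\in K.
\]
\end{lemma}
\begin{proof}
Choose $(m_x)$ for $K$ and $\varepsilon^2$, and put
\[
V\delta_s=\sum_{h\in G}m_{sG}(sh)^{1/2}\,\varepsilon_{sh}\otimes u_h^*,
\]
where $(\varepsilon_t)$ is the standard basis of $\ell^2(S)$. This is a direct sum of adjointable isometries $\delta_sB\to\ell^2(sG)\otimes B$. The operator in brackets maps distinct basis vectors to orthogonal vectors, and the image of $\delta_s$ has norm at most $\|gm_{sG}-m_{gsG}\|_1^{1/2}$. Let $P_0$ correspond to the exceptional cosets.
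\end{proof}

\section{Regular correspondences}\label{sec:regular}
\noindent Left actions on correspondences are always unital. A \emph{coefficient} of a correspondence $X$ is a matrix-valued map $a\mapsto[\langle x_j,ax_l\rangle]$, where $x_1,\dots,x_m\in X$. As in \cite{Has}, we write $X\prec Y$ if every coefficient of $X$ is a point-norm limit of finite sums of coefficients of $Y$. This relation is transitive, and $X\prec Y$ implies $N\otimes X\prec N\otimes Y$ for every correspondence $N$ for which these products are defined. By Corollary~\ref{cor:relnuc},
\begin{equation}\label{eq:induced}
X\prec\FF_i\otimes_BX\quad\text{whenever $A_i$ acts on the left of $X$.}
\end{equation}

For a unital $C^*$-algebra $Z$, put $Z_\infty=\ell^\infty(\N,Z)/c_0(\N,Z)$. We write $(z_n)$ for a representative of $z\in Z_\infty$. Let $\HH_Z$ be the space of bounded sequences in $\ell^2(G\times\N)\otimes Z$ modulo null sequences. With $G$ acting by $\lambda$, this is a $B$--$Z_\infty$ correspondence, and $\HH_Z\oplus\HH_Z\cong\HH_Z$.

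\begin{definition}
A completely positive map $\rho:B\to M_m(Z_\infty)$ is \emph{regular} if it is a point-norm limit of coefficients of $\HH_Z$. A $B$--$Z_\infty$ correspondence $X$ is \emph{regular} if $X\prec\HH_Z$. If a larger algebra acts on $X$, regularity refers to the action of $B$.
\end{definition}

\noindent For finite $K\subset G$, let $\Reg_K\subset M_m(Z)^K$ be the convex cone of restrictions to $K$ of coefficients of $\ell^2(G\times\N)\otimes Z$. Then $\rho$ is regular if and only if
\begin{equation}\label{eq:regular}
\dist\big((\rho(u_g)_n)_{g\in K},\Reg_K\big)\to0\quad\text{for every finite }K\subset G.
\end{equation}
Sums and compressions of regular maps are regular. So are their images under a homomorphism $Z_\infty\to Z'_\infty$ induced by a sequence of homomorphisms $Z\to Z'$.

\begin{lemma}\label{lem:tensor}
Let $X$ be a $B$--$Z_\infty$ correspondence and $H$ a separable unitary representation of $G$. Let $G$ act diagonally on $H\otimes X$.
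\begin{enumerate}[\upshape(a)]
\item If $X$ is regular, then so are $\FF_S\otimes_BX$ and $H\otimes X$.
\item If $H$ is weakly contained in $\lambda$, then $H\otimes X$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both modules have the form $N\otimes_BX$, with $N=\FF_S$ or $N=H\otimes B$. In both cases $N\otimes_B\ell^2(G)$ is a multiple of $\lambda$. So $\xi\otimes(y_n)\mapsto(\xi\otimes y_n)$ embeds $N\otimes_B\HH_Z$ in $\HH_Z$.

(b) We have $H\otimes X\prec\ell^2(G)\otimes X$. By Fell's absorption principle we may assume that $G$ acts trivially on $X$. Finitely many vectors of $X$ have the same inner products as the columns of the square root of their Gram matrix. Hence $\ell^2(G)\otimes X\prec\ell^2(G\times\N)\otimes Z_\infty\subset\HH_Z$.
\end{proof}

\noindent We use Kasparov cycles on countably generated modules, and call a cycle for $KK^j(B,Z_\infty)$, $j=0,1$, \emph{regular} if its module is. Cutting down by the image of $1_B$ makes cycles unital, and respects operator homotopies and degeneracy. We need two facts that hold for a separable first and a $\sigma$-unital second variable, see \cite{Ska1} and \cite[\S\S18.4--18.5]{Bla}.
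\begin{enumerate}
\item[(K1)] Two cycles have the same class if and only if, after adding degenerate cycles, they are operator homotopic up to unitary equivalence.
\item[(K2)] Kasparov products exist on the tensor product module and are unique up to operator homotopy. They respect direct sums and operator homotopies. If one factor is degenerate, then the product is operator homotopic to a degenerate cycle.
\end{enumerate}
A cycle $\gamma=(H,F)$ for $KK(B,\C)$ gives a cycle $(H\otimes B,F\otimes1)$ for $KK(B,B)$. We write $\gamma\cdot x$ for its product with a cycle $x$ on $X$. This product lives on $H\otimes X$.

The group $G$ is \emph{$K$-amenable} if the class of the trivial representation $1_G$ in $KK(B,\C)$ contains a cycle $\gamma$ whose Hilbert space is weakly contained in $\lambda$, see \cite{Cun}. The next result is the only place where this is used. It is an analogue of Skandalis's comparison of $KK_{\mathrm{nuc}}$ with $KK$ in \cite{Ska2}.

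\begin{prop}\label{prop:KK}
Let $G$ be $K$-amenable and $j\in\{0,1\}$.
\begin{enumerate}[\upshape(a)]
\item Every class in $KK^j(B,Z_\infty)$ contains a regular cycle.
\item If a regular cycle has class $0$, then its sum with some regular degenerate cycle is operator homotopic to a degenerate cycle.
\end{enumerate}
\end{prop}
\begin{proof}
The cycle $\gamma\cdot x$ has the class of $x$, and it is regular by Lemma~\ref{lem:tensor}(b). This proves (a).

For regular cycles, write $x\sim y$ if they become operator homotopic after adding regular degenerate cycles. This is an equivalence relation. Let $x$ be regular with class $0$. By (K1) there are degenerate cycles $y_1,\dots,y_4$ and operator homotopies from $1_G\oplus y_1$ to $\gamma\oplus y_2$ and from $x\oplus y_3$ to $y_4$. Multiply the first by $x$. By (K2) and Lemma~\ref{lem:tensor}(a) we get $x\sim\gamma\cdot x$. Multiply the second by $\gamma$. By (K2) and Lemma~\ref{lem:tensor}(b) we get $\gamma\cdot x\sim0$.
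\end{proof}

\section{Lifts of the Fock representation}\label{sec:lifts}
\noindent In this section and the next, $S$ and $T$ are graded right LCM monoids satisfying (U1) and (U2), with the same $K$-amenable group of units $G$. Their gradings may have different ranks. We keep the notation $A$, $A_i$, $\FF_i$, $\EE_i$ for $S$, and put $D=C^*(T)$. Both Fock modules have countably infinite orthonormal bases containing $\Omega$. We fix a bijection of bases that preserves $\Omega$, and write $\FF=\FF_S=\FF_T$.

\begin{notation}
Put
\begin{align*}
M&=\{z\in D_\infty\mid \pi_T(z_n)\text{ and }\pi_T(z_n^*)\text{ converge pointwise on }\FF\},\\
L&=\{z\in D_\infty\mid \pi_T(z_n^*)\to0\text{ pointwise on }\FF\}.
\end{align*}
Then $M$ is a $C^*$-algebra containing $D$, and $q(z)=\lim\pi_T(z_n)$ defines a $*$-homomorphism $q:M\to\BB(\FF)$ with kernel $J=L\cap L^*$. The space $L$ is a closed right ideal of $D_\infty$, and $ML\subset L$.

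A closed right ideal $X\subset L$ of $D_\infty$ is a Hilbert $D_\infty$-module. We identify $\KK(X)$ with $\clsp XX^*\subset J$. For a separable $C^*$-subalgebra $C\subset M$, let $X_C=\clsp\,(C\cap J)D_\infty$. This module is countably generated and $C$-invariant, and $C\cap J\subset\KK(X_C)$.
\end{notation}

\begin{definition}
A unital completely positive map $\phi$ from $A_i$ or $A$ to $M$ is \emph{admissible} if $q\circ\phi=\pi_S$ and the map $b\mapsto[x_j^*\phi(b)x_l]$ on $B$ is regular for all $x_1,\dots,x_m\in L$.
\end{definition}

\noindent The second requirement involves only $\phi|_B$. For a $*$-homomorphism it says that $L$ is regular for the left action given by $\phi$.

We often use the following \emph{diagonal argument}. Suppose that countably many conditions of the form $\limsup_nf_n(z_n)=0$, with $f_n\ge0$, are imposed on a sequence $(z_n)$. If any finitely many can be met up to any $\varepsilon>0$, then all can be met exactly. Membership of $L$ or $J$ is given by such conditions. Applying this to a quasicentral approximate unit of $C\cap J$ gives the next lemma.

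\begin{lemma}\label{lem:central}
For every separable $C^*$-subalgebra $C\subset M$ there is a positive contraction $f\in J$ that commutes with $C$ and satisfies $fz=z$ for $z\in C\cap J$.
\end{lemma}

\begin{lemma}\label{lem:Lregular}
The module $L$ is regular for the left action of $B\subset D$.
\end{lemma}
\begin{proof}
Let $x$ be a row of $m$ elements of $L$, of norm less than $1$. Fix a finite set $K\subset G$ and $\varepsilon>0$, and take $V$ and $P_0$ from Lemma~\ref{lem:V} for $T$. Represent $x$ by contractive rows $x_n$ whose entries are finite combinations of monomials. Let $H$ be the universal representation of $D$.

Take $\Pi_n$ from Lemma~\ref{lem:poisson} for $T$, with $r=r_n\to1$, and with $i$ so large that $T_i$ contains the elements occurring in $x_n$ and in $P_0$. Part (i) of that lemma gives
\[
x_n^*u_gx_n=(\Pi_nx_n)^*(\pi_T(u_g)\otimes1)\Pi_nx_n.
\]
Part (ii) gives $\|(P_0\otimes1)\Pi_nx_n\|\to0$. So $Y_n=(V\otimes1)\Pi_nx_n:H^m\to\ell^2(T)\otimes H$ satisfies
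\[
\limsup_n\|Y_n^*(\lambda_T(u_g)\otimes1)Y_n-x_n^*u_gx_n\|\le\varepsilon\quad\text{for }g\in K.
\]
The entries of $Y_n$ lie in $D''=D^{**}$. By truncation and Kaplansky's density theorem, $(Y_n^*(\lambda_T(u_g)\otimes1)Y_n)_{g\in K}$ is in the weak$^*$ closure of $\Reg_K$. By the Hahn--Banach theorem, a point of a Banach space has the same distance to a convex set as to the weak$^*$ closure of that set in the bidual. This proves \eqref{eq:regular}.
\end{proof}

\noindent For finite $R\subset T\setminus G$, let $e_R=\prod_{r\in R}(1-v_rv_r^*)$. Then $e_Rv_r=0$ for $r\in R$, and $\pi_T(e_R)\Omega=\Omega$. Therefore
\begin{equation}\label{eq:excision}
\|e_R(a-E(a))e_R\|\to0\quad\text{as }R\uparrow T\setminus G,\text{ for every }a\in D.
\end{equation}

We now split $q$ by a completely positive map. Let $t_1=1,t_2,\dots$ represent $T/G$, and let $P_n\in\KK(\FF)$ project onto the span of $\delta_{t_1},\dots,\delta_{t_n}$. Choose finite sets $R_n\uparrow T\setminus G$ such that $e_n=e_{R_n}$ satisfies $e_nv_{t_j}^*v_{t_l}e_n=0$ for distinct $j,l\le n$. Then $e=(e_n)$ lies in $M$, and $p_n=\sum_{j\le n}v_{t_j}e_nv_{t_j}^*$ is a projection. For $y\in\BB(\FF)$ put
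\[
\sigma'_n(y)=\sum_{j,l\le n}v_{t_j}e_n\langle\delta_{t_j},y\delta_{t_l}\rangle e_nv_{t_l}^*,\qquad \sigma_n(y)=\sigma_n'(y)+\tau(\langle\Omega,y\Omega\rangle)(1-p_n).
\]
We have $\pi_T(\sigma_n(y))\delta_{t_l}=P_ny\delta_{t_l}$ for $l\le n$. So $\sigma=(\sigma_n):\BB(\FF)\to M$ is a unital completely positive right inverse of $q$.

\begin{lemma}\label{lem:sigma}
Let $\psi_n:D\to Z$ be unital $*$-homomorphisms, and let $\Psi:D_\infty\to Z_\infty$ be the induced map. Let $L'$ be a closed right ideal of $Z_\infty$ that is invariant under left multiplication by $\Psi(D)$ and $\Psi(e)$, and is regular for $\Psi|_B$. Then for $x_1,\dots,x_m\in L'$ the map
\[
b\mapsto[x_j^*\Psi(\sigma(\pi_S(b)))x_l]
\]
is regular. In particular, $\sigma\circ\pi_S|_B$ is admissible.
\end{lemma}
\begin{proof}
The second summand of $\sigma$ contributes $\tau(b)$ times a positive matrix, which is regular. It remains to treat $\Theta\circ\pi_S$, where $\Theta(y)=[x_j^*\Psi(\sigma'(y))x_l]$.

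Fix $K$ and $\varepsilon$, and take $V$ and $P_0$ from Lemma~\ref{lem:V} for $S$. The convex hull of $\{P_n\mid n\ge1\}$ contains an approximate unit of $\KK(\FF)$ that is quasicentral for $\pi_S(B)$. So it contains an element $h$ with $\|P_0(1-h)^{1/2}\|<\varepsilon$ such that, for $g\in K$, the operator $\pi_S(u_g)$ is within $\varepsilon$ of the sum of its compressions by $h^{1/2}$ and $(1-h)^{1/2}$. With $V'=V(1-h)^{1/2}$ we get
\[
\big\|\pi_S(u_g)-h^{1/2}\pi_S(u_g)h^{1/2}-V'^*(\lambda_S(u_g)\otimes1)V'\big\|\le4\varepsilon\quad\text{for }g\in K.
\]
The map $\Theta(h^{1/2}\pi_S(\cdot)h^{1/2})$ is the coefficient given by the finite sums
\[
\sum_ih^{1/2}\delta_{t_i}\otimes\Psi(ev_{t_i}^*)x_j\in\FF_S\otimes_BL'.
\]
It is regular by Lemma~\ref{lem:tensor}(a). The map $\Theta(V'^*(\lambda_S(\cdot)\otimes1)V')$ is the coefficient given by the bounded sequences
\[
\sum_{i\le n}(1\otimes\psi_n)(V'\delta_{t_i})\,\psi_n(e_nv_{t_i}^*)(x_j)_n\in\ell^2(S)\otimes Z,
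\]
so it is regular too. Hence $\Theta\circ\pi_S$ is regular. For the last claim take $\Psi=\operatorname{id}$ and use Lemma~\ref{lem:Lregular}.
\end{proof}

\noindent The following absorption result is where (U1) enters.

\begin{prop}\label{prop:absorb}
Let $C\subset M$ be a separable $C^*$-subalgebra, and let $X$ be a countably generated regular $A_i$--$D_\infty$ correspondence. There is a $D_\infty$-linear map $W:X\to L$, preserving inner products, such that
\[
zW(x)=W(ax)\quad\text{whenever }z\in C,\ a\in A_i\text{ and }q(z)|_{\FF_i}=\pi_S(a)|_{\FF_i}.
\]
In particular $zW(X)=0$ if $q(z)\FF_i=0$, and so $W(X)$ is orthogonal to $X_C$.
\end{prop}
\begin{proof}
Enlarge $C$ so that it contains $D$ and $\sigma(\pi_S(A_i))$.

\emph{Step 1.} By \eqref{eq:excision}, $\limsup_R\|ae_R\|\le\|\pi_T(a)\Omega\|$ for $a\in D$. Apply this to representatives of a dense sequence in $C$. We find $R_n'\uparrow T\setminus G$ such that $e'=(e_{R'_n})$ satisfies $\|ze'\|\le\|q(z)\Omega\|$ for all $z\in C$. Approximate $q(z)\Omega$ by vectors $\pi_T(a)\Omega$, apply this inequality to $z-a$, and use \eqref{eq:excision}. This gives
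\begin{equation}\label{eq:corner}
e'ze'=e'\langle\Omega,q(z)\Omega\rangle e'\quad\text{for }z\in C.
\end{equation}

\emph{Step 2.} Given finitely many $Y_\alpha\in\HH_D$, we claim that there are $y_\alpha\in L$ with $e'y_\alpha=y_\alpha$ and $y_\alpha^*by_\beta=\langle Y_\alpha,bY_\beta\rangle$ for $b\in B$. We may assume that each $(Y_\alpha)_n$ is supported in a finite set $K_n\times\{1,\dots,N_n\}$. Let $K_n'$ be a finite set that contains $K_n$, and contains $gK_n$ for the first $n$ elements $g$ of $G$. Apply (U1) $N_n$ times, each time adding suitable translates of the elements already chosen to $R$. We get non-units $w_1,\dots,w_{N_n}\in T$ such that the ideals $gw_jT$, for $g\in K'_n$ and $j\le N_n$, are pairwise disjoint and disjoint from $rT$ for $r\in R_n'$. The elements
\[
(y_\alpha)_n=\sum_{g\in K_n}\sum_{j\le N_n}v_{gw_j}\,(Y_\alpha)_n(g,j)
\]
have the required properties. They define elements of $L$ because $\pi_T(v_{gw_j})^*\delta_t=0$ for $t\in G\cup R_n'$.

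\emph{Step 3.} Call $(z,a)\in C\times A_i$ a \emph{pair} if $\langle\xi,q(z)\xi'\rangle=\langle\xi,\pi_S(a)\xi'\rangle$ for all $\xi,\xi'\in\FF_i$. Consider finitely many finite sums
\[
\eta_j=\sum_\alpha\pi_S(a_{j\alpha})\Omega\otimes Y_\alpha\in\FF_i\otimes_B\HH_D.
\]
Put $y'_j=\sum_\alpha\sigma(\pi_S(a_{j\alpha}))y_\alpha\in L$. By \eqref{eq:corner} and Step 2, $y_j'^*zy_l'=\langle\eta_j,a\eta_l\rangle$ for every pair $(z,a)$.

Let $x_1,x_2,\dots$ generate $X$ as a Hilbert module. By \eqref{eq:induced} and regularity, $X\prec\FF_i\otimes_B\HH_D$. The set of pairs is separable. So the diagonal argument gives $y_j''\in L$ with $y_j''^*zy_l''=\langle x_j,ax_l\rangle$ for all $j,l$ and all pairs. Since $(1,1)$ is a pair, $x_j\mapsto y''_j$ extends to a module map $W$ that preserves inner products, and
\[
W(x)^*zW(x')=\langle x,ax'\rangle\quad\text{for all }x,x'\in X\text{ and all pairs }(z,a).
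\]
If $q(z)|_{\FF_i}=\pi_S(a)|_{\FF_i}$, then $(z,a)$ and $(z^*z,a^*a)$ are pairs. Expanding the square of $zW(x)-W(ax)$ then gives $0$.
\end{proof}

\section{Existence and uniqueness of lifts}\label{sec:exun}
\noindent We call two maps into $M$ \emph{equivalent} if they are conjugate by a unitary in $1+J$. Equivalence preserves admissibility. By the diagonal argument, it is enough to find such unitaries that work approximately on finite sets.

The cyclic permutation in the next proof is the usual device of stable uniqueness theorems, see \cite{Lin, DE}.

\begin{lemma}\label{lem:homotopy}
If $(\phi_s)_{s\in[0,1]}$ is a point-norm continuous path of admissible $*$-homomorphisms $A_i\to M$, then $\phi_0$ and $\phi_1$ are equivalent.
\end{lemma}
\begin{proof}
Let $C$ be generated by all the $\phi_s(A_i)$, and let $X=X_C$. Each $\phi_s$ makes $X$ a regular correspondence $X_s$. Fix a finite subset of $A_i$ and $\varepsilon>0$. Choose $0=s_0<\dots<s_N=1$ such that consecutive maps $\phi_{s_j}$ differ by less than $\varepsilon$ on this set.

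Embed $\bigoplus_jX_{s_j}$ in $L$ by Proposition~\ref{prop:absorb}, and let $X'\cong X^{N+2}$ be the sum of $X$ and the image. On $X'$, the map $\phi_s$ acts as
\[
\rho_s=\diag(\phi_s,\phi_{s_0},\dots,\phi_{s_N}).
\]
A cyclic permutation matrix $U$ conjugates $\rho_0$ to $\diag(\phi_1,\phi_0,\phi_{s_0},\dots,\phi_{s_{N-1}})$, which is within $\varepsilon$ of $\rho_1$ on the finite set.

Write $U=\exp(iH)$ for a self-adjoint scalar matrix $H$. Let $u=\exp(iH\otimes h)$, where $h$ runs through an approximate unit of $C\cap J$ that is quasicentral in $C$. We have $\rho_0(a)=1\otimes\phi_0(a)+c$ with $c\in M_{N+2}(C\cap J)$. In the limit, $u$ commutes with $1\otimes\phi_0(a)$ and $ucu^*\to UcU^*$. So $u\rho_0(a)u^*\to U\rho_0(a)U^*$.

Since $u-1\in\KK(X')$, we can regard $u$ as a unitary in $1+J$. The element $u\phi_0(a)u^*-\phi_1(a)$ lies in $\KK(X')$, so its norm can be computed on $X'$. It is eventually less than $\varepsilon$ on the finite set.
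\end{proof}

\noindent A unital $*$-homomorphism $\phi:B\to D_\infty$ has a class $[\phi]\in KK(B,D_\infty)$. Suppose that $\phi$ and $\psi$ preserve a countably generated right ideal $X$, and that $\phi-\psi$ takes values in $\KK(X)$. Then
\begin{equation}\label{eq:difference}
[\phi]-[\psi]=[\phi|_X,\psi|_X,\operatorname{id}_X],
\end{equation}
where an even cycle is written as two representations and an operator from the first to the second. The module $\{f\in C([0,1],D_\infty)\mid f(0)\in X\}$ provides the homotopy.

\begin{lemma}\label{lem:patch}
Let $\phi:B\to M$ be admissible. Let $X\subset L$ be a closed right ideal that is invariant under $\phi(B)$, and suppose that $\phi$ is multiplicative modulo $\KK(X)$. Let $\rho:B\to\BB(X)$ be a unital representation that makes $X$ regular, and suppose that $\kappa(b)=\rho(b)-\phi(b)|_X$ is compact for all $b$. Then $\phi+\kappa$ is an admissible $*$-homomorphism.
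\end{lemma}
\begin{proof}
Put $\phi'=\phi+\kappa$. The element $\phi'(bb')-\phi'(b)\phi'(b')$ lies in $\KK(X)$ and acts as $0$ on $X$, so it vanishes. Thus $\phi'$ is a unital $*$-homomorphism lifting $\pi_S$. If $h$ runs through an approximate unit of $\KK(X)$ that is quasicentral for $\phi'(B)$, then
\[
h^{1/2}\phi'(b)h^{1/2}+(1-h)^{1/2}\phi(b)(1-h)^{1/2}\to\phi'(b).
\]
For $x\in L$ we have $h^{1/2}x\in X$ and $(1-h)^{1/2}x\in L$. So compressing either summand by elements of $L$ gives a regular map.
\end{proof}

\begin{prop}\label{prop:baseunique}
Admissible $*$-homomorphisms $\phi,\psi:B\to M$ with $[\phi]=[\psi]$ are equivalent.
\end{prop}
\begin{proof}
Let $C$ be generated by $\phi(B)$ and $\psi(B)$. The cycle \eqref{eq:difference} on $X_C$ is regular and has class $0$. Apply Proposition~\ref{prop:KK}(b). The degenerate cycle that is added consists of two copies of one regular module $Y$ and the identity operator. Embed $Y$ in $L$ by Proposition~\ref{prop:absorb}, and put $X=X_C\oplus Y\subset L$.

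The operator homotopy is a norm continuous path $F_s$ in
\[
\mathfrak D=\{F\in\BB(X)\mid [F,\phi(b)|_X]\in\KK(X)\text{ for all }b\in B\}.
\]
Each $F_s$ is unitary modulo $\KK(X)$, we have $F_0=1$, and $F_1$ is a unitary conjugating $\phi|_X$ to $\psi|_X$. Lift the image of this path in $\mathfrak D/\KK(X)$ to a path of unitaries $U_s\in\mathfrak D$ with $U_1=F_1$. Then $U_0\in1+\KK(X)$.

Apply Lemma~\ref{lem:patch} to $\rho_s=\Ad U_s\circ\phi|_X$. This gives a continuous path of admissible $*$-homomorphisms. It ends at $\psi$ and starts at a map equivalent to $\phi$. Lemma~\ref{lem:homotopy} finishes the proof.
\end{proof}

\noindent Let $\iota:B\to D\subset D_\infty$ be the inclusion. It lifts $\pi_T|_B$, which in general is not unitarily equivalent to $\pi_S|_B$. We therefore have to move $B$.

\begin{prop}\label{prop:baseexist}
There is an admissible $*$-homomorphism $\phi:B\to M$ with $[\phi]=[\iota]$.
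\end{prop}
\begin{proof}
\emph{Step 1: an odd class vanishes.} Choose isometries $s_1,s_2\in\BB(\FF)$ with $s_1s_1^*+s_2s_2^*=1$ and $s_2^{*n}\to0$ pointwise. For $b\in B$ put $\pi_\infty(b)=\sum_{n\ge0}s_2^ns_1\pi_S(b)s_1^*s_2^{*n}$. Let $Q$ be the $C^*$-algebra generated by $s_1$, $s_2$, $\pi_S(B)$ and $\pi_\infty(B)$. Since $\pi_\infty=\Ad s_1\circ\pi_S+\Ad s_2\circ\pi_\infty$, the class of $\pi_S|_B$ in $KK(B,Q)$ is $0$.

Let $C=C^*(\sigma(Q))$ and $X=X_C$. The map $\sigma:Q\to\BB(X)$ is completely positive and multiplicative modulo $\KK(X)$, so it defines a class in $KK^1(Q,D_\infty)$. The pullback of this class to $B$ is $0$. It is also the class defined by $\phi_0=\sigma\circ\pi_S|_B$. That class is represented by $(\widetilde X,2p-1)$, where $\widetilde X=B\otimes_{\phi_0}X$ is the Stinespring dilation and $p$ projects onto $X$. By Lemma~\ref{lem:sigma}, $\widetilde X$ is regular.

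\emph{Step 2: a multiplicative lift.} By Proposition~\ref{prop:KK}(b) there are a regular module $Y$ and $B$-invariant projections $p_Y$ on $Y$ and $p'$ on $\widetilde X\oplus Y$ with the following property. The projections $p\oplus p_Y$ and $p'$ are homotopic, hence equivalent, in the commutant of $B$ in $\BB(\widetilde X\oplus Y)/\KK(\widetilde X\oplus Y)$. Let $Y_1$ and $Y_2$ be the ranges of $p_Y$ and $p'$. These are regular, and we obtain an operator
\[
F:X\oplus Y_1\to Y_2
\]
which, modulo compact operators, is unitary and intertwines $\phi_0(b)\oplus b$ with $b$.

The operator $F$ has an index in $K_0(D_\infty)$. The restriction map $KK(B,D_\infty)\to K_0(D_\infty)$ is onto, because $B$ has a character. By Proposition~\ref{prop:KK}(a) we can add a regular even cycle to $F$ and make its index $0$. Next add the identity operator of the regular module $\ell^2(G\times\N)\otimes D_\infty$. By Kasparov's stabilisation theorem, $F$ then gives a unitary in the identity component of the corona algebra of $D_\infty\otimes\KK$. So after a compact perturbation we may assume that $F$ is unitary.

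Embed $Y_1$ in $L$ by Proposition~\ref{prop:absorb}. On $X\oplus Y_1\subset L$ the element $\phi_0(b)$ acts as $\phi_0(b)\oplus b$. Lemma~\ref{lem:patch} with $\rho(b)=F^*bF$ gives an admissible $*$-homomorphism $\phi_1$.

\emph{Step 3: the class.} The class $[\iota]-[\phi_1]$ has index $0$. As in Step 2, it is represented by regular modules $Y_+$, $Y_-$ and a unitary $F':Y_+\to Y_-$. Embed $Y_-$ in $L$ by Proposition~\ref{prop:absorb} with $C=\phi_1(B)$. Apply Lemma~\ref{lem:patch} to $\phi_1$, $Y_-$ and $\rho(b)=F'bF'^*$. By \eqref{eq:difference}, the resulting map $\phi$ satisfies $[\phi]-[\phi_1]=[\iota]-[\phi_1]$.
\end{proof}

\begin{thm}\label{thm:lifts}
There is an admissible $*$-homomorphism $\phi:A\to M$ with $[\phi|_B]=[\iota]$, and any two such maps are equivalent.
\end{thm}
\begin{proof}
In view of Propositions~\ref{prop:baseunique} and \ref{prop:baseexist}, it suffices to prove two things. Every admissible $*$-homomorphism $\phi:A_i\to M$ has an admissible multiplicative extension to $A_{i+1}$, and any two such extensions are equivalent. The theorem then follows by induction, and for $k=\infty$ by the diagonal argument.

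\emph{Existence.} Let $C\subset M$ be a separable $C^*$-subalgebra with $\phi(A_i)\subset C$ and $\pi_S(\EE_i)\subset q(C)$. Take $f$ from Lemma~\ref{lem:central}. The correspondence $X=\EE_i\otimes_\phi\overline{fD_\infty}$ is countably generated. By \eqref{eq:induced},
\[
X\prec\EE_i\otimes_{A_i}\FF_i\otimes_BL\subset\FF_S\otimes_BL,
\]
where $B$ acts on $L$ through $\phi$. So $X$ is regular by Lemma~\ref{lem:tensor}(a). Take $W:X\to L$ from Proposition~\ref{prop:absorb}. For $\xi\in\EE_i$ choose $z_\xi\in C$ with $q(z_\xi)=\pi_S(\xi)$, and put
\begin{equation}\label{eq:extension}
t(\xi)=z_\xi(1-f)^{1/2}+W(\xi\otimes f^{1/2}).
\end{equation}
The first summand does not depend on the choice of $z_\xi$, because $(1-f)^{1/2}$ annihilates $C\cap J$. Both summands are bimodule maps over $\phi$. Since $\pi_S(\xi)^*\FF_i=0$, we have $z_\xi^*W(X)=0$. Therefore
\[
t(\xi)^*t(\eta)=(1-f)\phi(\xi^*\eta)+f\phi(\xi^*\eta)=\phi(\xi^*\eta).
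\]
The second summand $y$ in \eqref{eq:extension} satisfies $y\in L$ and $y^*y\in J$, so $y\in J$. Hence $t(\xi)\in M$ and $q(t(\xi))=\pi_S(\xi)$. By Proposition~\ref{prop:tower}, $(\phi,t)$ defines an admissible $*$-homomorphism on $A_{i+1}$.

\emph{Uniqueness.} Given two extensions, carry out this construction with $C$ containing both ranges. If $\psi$ is either of them, put
\[
t_s(\xi)=\psi(\xi)(1-sf)^{1/2}+s^{1/2}W(\xi\otimes f^{1/2}),\qquad 0\le s\le1.
\]
The same computation shows that $(\phi,t_s)$ defines an admissible $*$-homomorphism on $A_{i+1}$. These maps form a point-norm continuous path from $\psi$ to the extension \eqref{eq:extension}. By Lemma~\ref{lem:homotopy}, both given extensions are equivalent to that one.
\end{proof}

\section{The isomorphism theorem}\label{sec:iso}

\begin{thm}\label{thm:main}
Let $S$ and $T$ be graded right LCM monoids that satisfy \textup{(U1)} and \textup{(U2)} and have the same $K$-amenable group of units $G$. Then there is an isomorphism $C^*(S)\cong C^*(T)$ which descends to an isomorphism $C^*_r(S)\cong C_r^*(T)$. One may take $T=G*\F_\infty^+$, and $T=G*\N$ if $G$ is infinite.
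\end{thm}
\begin{proof}
We use Sections~\ref{sec:lifts} and \ref{sec:exun} in both directions, and write $M_D$, $L_D$, $M_A$, $L_A$ to indicate the target. The last sentence of the theorem is Example~\ref{ex:freeproduct}.

\emph{Step 1: homomorphisms between $A$ and $D$.} Take $\phi:A\to M_D$ from Theorem~\ref{thm:lifts}. A map $\eta:\N\to\N$ with $\eta(n)\to\infty$ induces an endomorphism $\eta^*:(z_n)\mapsto(z_{\eta(n)})$ of $D_\infty$ that fixes $D$. The map $\eta^*\circ\phi$ lifts $\pi_S$, and its restriction to $B$ has class $[\iota]$.

It is also admissible. Otherwise, for some row $x$ in $L_D$, the distance in \eqref{eq:regular} stays bounded below along a subsequence $(n_j)$ on which $\eta$ is strictly increasing. The row with $x_{n_j}$ in position $\eta(n_j)$ and $0$ in all other positions lies in $L_D$, and contradicts the admissibility of $\phi$.

By Theorem~\ref{thm:lifts}, $\phi$ is unitarily equivalent to $\eta^*\circ\phi$ for every such $\eta$. A $*$-homomorphism from a separable $C^*$-algebra to $D_\infty$ with this property is unitarily equivalent to one with values in $D$, see \cite[Theorem 4.3]{Gab}. So there are a unital $*$-homomorphism $\alpha:A\to D$ and unitaries $w_n\in D$ with $\phi=(\Ad w_n\circ\alpha)_n$. By symmetry there are $\beta:D\to A$ and unitaries $w_n'\in A$ such that $(\Ad w'_n\circ\beta)_n$ is an admissible lift of $\pi_T$, whose restriction to $B$ has the class of the inclusion.

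\emph{Step 2: $\beta\circ\alpha$ is approximately inner.} Take $f$ from Lemma~\ref{lem:central} for the algebra generated by $\phi(B)$ and $\sigma(\pi_S(B))$. Then
\begin{equation}\label{eq:split}
\phi(b)=f^{1/2}\phi(b)f^{1/2}+(1-f)^{1/2}\sigma(\pi_S(b))(1-f)^{1/2}\quad\text{for }b\in B.
\end{equation}
Let $C\subset M_D$ be generated by $D$, $e$, $f$ and $\phi(A)$. For each fixed $y\in D$, the operators $\pi_S(w'_m\beta(y)w_m'^*)$ converge pointwise to $\pi_T(y)$ as $m\to\infty$. Apply this to representatives of a dense sequence in $C$ and to their adjoints. We find $m(n)\to\infty$ such that the map $\Psi:D_\infty\to A_\infty$ induced by $\psi_n=\Ad w'_{m(n)}\circ\beta$ satisfies $\Psi(C)\subset M_A$, and $q\circ\Psi=q$ on $C$. So $\chi=\Psi\circ\phi:A\to M_A$ lifts $\pi_S$. It is unitarily equivalent in $A_\infty$ to $\beta\circ\alpha$.

We check that $\chi$ is admissible. Apply $\Psi$ to \eqref{eq:split} and compress by a row in $L_A$. The first summand is a regular map because $f^{1/2}\in L_D$, and it stays regular under these operations. For the second summand, note that $\Psi(1-f)^{1/2}L_A\subset L_A$. By the argument of Step 1, $L_A$ is regular for $\Psi|_B$. So Lemma~\ref{lem:sigma} applies with $L'=L_A$.

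Next, $\alpha|_B$ has the class of the inclusion in $KK(B,D_\infty)$. Apply the map $D_\infty\to A_\infty$ induced by $\beta$. We get $[\chi|_B]=[\beta\circ\alpha|_B]=[\beta|_B]$, which is the class of the inclusion in $KK(B,A_\infty)$.

The inclusion $A\to M_A$ is admissible by Lemma~\ref{lem:Lregular}. Theorem~\ref{thm:lifts} with $T=S$ shows that it is equivalent to $\chi$. Hence $\beta\circ\alpha$ is approximately unitarily equivalent to $\operatorname{id}_A$. By symmetry, $\alpha\circ\beta$ is approximately unitarily equivalent to $\operatorname{id}_D$. Elliott's intertwining argument \cite[Corollary 2.3.4]{Ror} now gives an isomorphism $\Theta:A\to D$ such that $\Theta$ and $\Theta^{-1}$ are approximately unitarily equivalent to $\alpha$ and $\beta$.

\emph{Step 3: the reduced algebras.} By symmetry it suffices to show that $\alpha(\ker\lambda_S)\subset\ker\lambda_T$. The ideals $A_i\cap\ker\lambda_S$ have dense union in $\ker\lambda_S$, so let $a\in A_i\cap\ker\lambda_S$. Then $a$ acts as $0$ on $\FF_i\otimes_B\HH_D$. By \eqref{eq:induced} and admissibility, $\phi(a)L_D=0$.

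Represent $\phi(a)$ by finite combinations $z_n$ of monomials. Then $\|\lambda_T(z_n)\|\to\|\lambda_T(\alpha(a))\|$. Choose $c_n\in\operatorname{span}\{v_t\mid t\in T\}$ such that $\lambda_T(c_n)\varepsilon_1$ is a unit vector and $\|\lambda_T(z_nc_n)\varepsilon_1\|\ge\|\lambda_T(z_n)\|-1/n$. By (U1) there is $r_n\in T$ such that
\[
v_{r_n}^*yv_{r_n}=\tau(E(y))1=\langle\varepsilon_1,\lambda_T(y)\varepsilon_1\rangle1
\]
for $y=c_n^*c_n$ and for $y=c_n^*z_n^*z_nc_n$. Multiplying $r_n$ on the right, we may assume that $|r_n|\ge n$. Then the isometries $c_nv_{r_n}$ define an element of $L_D$. Therefore
\[
\|\lambda_T(z_nc_n)\varepsilon_1\|=\|z_nc_nv_{r_n}\|\to0,
\]
and $\lambda_T(\alpha(a))=0$.
\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Endomorphisms of free groups}~\\
Let $G=\F_n$ with $2\le n<\infty$. This group is $K$-amenable \cite{Cun}. Let $\theta$ be an action of $P$ on $G$ by injective endomorphisms that respects the order, and consider the condition
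\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{each non-abelian subgroup of $G$ is conjugate into $\theta_p(G)$ for only finitely many $p\in P$.}
\end{equation}

\begin{prop}\label{prop:free}
If \eqref{eq:star} holds, then $S=\F_n\rtimes_\theta P$ satisfies \textup{(U1)} and \textup{(U2)}.
\end{prop}
\begin{proof}
By \eqref{eq:star}, no $\theta_{\be_j}$ is surjective. Its image has rank $n$, and so has infinite index by Schreier's formula. The kernel of the action on $S/G$ lies in every $\theta_p(G)$. It is therefore an abelian normal subgroup, hence trivial. Lemma~\ref{lem:U1} gives (U1).

For (U2), let $\Gamma$ be the Schreier graph of $S/G$ for a free basis of $G$. Each component $G/\theta_p(G)$ has fundamental group of rank $n$. So it consists of a finite core with trees attached, and the core is made of at most $3n-3$ arcs joining its branch points.

Fix $N$, and let $\Sigma$ be the union of all arcs with fewer than $N$ edges. If a component of $\Sigma$ has rank at least $2$, then its vertices are fixed by two non-commuting elements of length at most $6nN$. There are finitely many such pairs of elements. By \eqref{eq:star}, each pair fixes vertices in only finitely many components of $\Gamma$. Hence the union $\Sigma_0$ of the components of $\Sigma$ of rank at least $2$ is finite.

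For $1\le j\le N$, form $\Gamma_j$ by deleting the edges of $\Sigma_0$ and the $j$-th edge of every arc with at least $N$ edges. Each component of $\Gamma_j$ has trivial or cyclic fundamental group. In each one choose a vertex $x=sG$, and let $g\in G$ be the label of a generating loop at $x$, with $g=1$ for a tree. Let $m^j_x$ be the average of the point masses at $s,gs,\dots,g^{N-1}s$, and transport it to the other vertices along a spanning tree.

Then $\|am^j_y-m^j_{ay}\|_1\le2/N$ for every edge $y\to ay$ of $\Gamma_j$. An edge outside $\Sigma_0$ is missing from at most one $\Gamma_j$. So $m_y=\frac1N\sum_jm_y^j$ satisfies $\|am_y-m_{ay}\|_1\le4/N$ on all edges outside $\Sigma_0$.
\end{proof}

\begin{thm}\label{thm:free}
Let $S=\F_n\rtimes_\theta P$ and $S'=\F_{n'}\rtimes_{\theta'}P'$ satisfy \eqref{eq:star}. Then
\[
C^*(S)\cong C^*(\F_n*\N)\quad\text{and}\quad C_r^*(S)\cong C_r^*(\F_n*\N).
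\]
Moreover, the following are equivalent: $n=n'$; $C^*(S)\cong C^*(S')$; and $C_r^*(S)\cong C_r^*(S')$.
\end{thm}
\begin{proof}
The isomorphisms follow from Proposition~\ref{prop:free} and Theorem~\ref{thm:main}. The full algebra of $G*\N$ is the Toeplitz algebra of $\ell^2(G)\otimes C^*(G)$ by Proposition~\ref{prop:tower}. The reduced algebra is the Toeplitz algebra of $\ell^2(G)\otimes C^*_r(G)$, since its regular representation is the Fock representation induced from $\lambda$. By \cite[Theorem 4.4]{Pim} they have the $K$-theory of $C^*(G)$ and $C_r^*(G)$. For $G=\F_n$ both $K_1$-groups are $\Z^n$, see \cite{PV, Cun}.
\end{proof}

\begin{example}
Let $a_1,\dots,a_n$ be a basis of $\F_n$, and let $k<\infty$. As in \cite[Examples 8.15 and 8.16]{BLS}, put $\theta_{\be_i}(a_l)=a_l^{m_{il}}$, where for each $l$ the positive integers $m_{1l},\dots,m_{kl}$ are pairwise coprime. Suppose that each $\theta_{\be_i}$ fixes at most one basis element.

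Write $\theta_p(a_l)=a_l^{m_l(p)}$. The core of $G/\theta_p(G)$ is a bouquet of cycles of lengths $m_l(p)$, and $m_l(p)m_{l'}(p)\ge2^{|p|}$ for $l\neq l'$. If two non-commuting elements of length at most $N$ fix a vertex, then their loops traverse two different cycles. This forces $2^{|p|}\le N^2$. So \eqref{eq:star} holds and Theorem~\ref{thm:free} applies. This includes the monoid $\F_2\rtimes\N^2$ of the introduction.
\end{example}

\begin{remark}
In \cite{BLS} these full algebras are shown to be simple provided that the expectation onto the diagonal is faithful. That proviso fails whenever $G$ is non-amenable. By \cite[Theorem 6.2]{BLS} it would make $\lambda_S$ injective, whereas $\lambda_S$ is not injective on $C^*(G)\subset C^*(S)$. The reduced algebras in Theorem~\ref{thm:free} are purely infinite and simple, because $C^*_r(\F_n*\N)$ is \cite{Kum}.
\end{remark}

\subsection{Free shifts and free products}~\\
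The next example is the free analogue of the shift in \cite[Example 8.13]{BLS}.

\begin{example}
Let $H$ be a non-trivial group with the Haagerup property. Let $G$ be the free product of copies $H_q$ of $H$, for $q\in P$, and let $\theta_p$ send $H_q$ identically to $H_{p+q}$. Then $G$ has the Haagerup property, so it is $K$-amenable \cite{Tu}. The action respects the order and $\bigcap_p\theta_p(G)=\{1\}$. Lemma~\ref{lem:U1} gives (U1).

Represent each coset in $G/\theta_p(G)$ by the reduced word $g$ that does not end in a letter from any $H_q$ with $q\ge p$. Let the corresponding measure be the point mass at $(g,p)$. For $h\in H_q$ we then have $hm_x=m_{hx}$, except at the finitely many cosets $\theta_p(G)$ with $p\le q$. So (U2) holds.

By Theorem~\ref{thm:main}, the full and reduced algebras of $\gxp$ are those of $G*\N$. In particular they do not depend on the rank of $P$. If $H$ is one of Osajda's non-exact groups with the Haagerup property \cite{Osa}, then even the reduced algebra is not exact, since it contains $C^*_r(H)$.
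\end{example}

\noindent Finally, Example~\ref{ex:freeproduct} and Theorem~\ref{thm:main} give the following result. For amenable $G$ it is a consequence of Kumjian's work \cite{Kum}.

\begin{cor}
Let $G$ be an infinite $K$-amenable group. Then the isomorphism classes of $C^*(G*\F_n^+)$ and of $C^*_r(G*\F_n^+)$ do not depend on $n\in\{1,2,\dots,\infty\}$.
\end{cor}

\end{document}
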